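\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\IND}{{\mathbb I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Kubilius Model in Wasserstein Distance\\
via a Katti--Panjer Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be uniform on $\{1,\ldots,n\}$, and let $d_W(b,n)$ be the least
expected number of insertions and deletions that turn the prime factors
$p\leq b$ of $N$ into those of the independent Kubilius model. Arratia
conjectured that $d_W(n^\beta,n)$ converges to the corresponding distance
$H_W(\beta)$ between the Poisson--Dirichlet process and the scale invariant
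Poisson process, and he asked for the value of $H_W(\beta)$. We prove the
conjecture for every $\beta\in[0,1]$. We also show that
$H_W(\beta)=2(1+\log\beta)$ for $\beta\geq3/4$, that this formula fails for
$\beta<e^{-\gamma}$, and that $H_W(\beta)$ is asymptotically equal to the
total variation distance as $\beta\to0$. Explicit bounds are given for all
$\beta$. The arguments rest on size-biased deletion, and on a score function
associated with the Katti--Panjer recursion for the Dickman law.
\end{abstract}

\section{Introduction and main results}

The multiplicities of the small primes in a random integer are nearly
independent. This paper measures their dependence by the number of prime
factors that must be changed to remove it. We first recall what is known
for total variation.

\subsection{The Kubilius model and total variation}

Let $N$ be uniform on $\{1,\ldots,n\}$, and let $N_b$ be its largest divisor
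with no prime factor above $b$. The Kubilius model for $N_b$ is
$M_b=\prod_{p\leq b}p^{Z_p}$, where the $Z_p$ are independent and
$\Pr\{Z_p\geq k\}=p^{-k}$. Throughout,
$$b=n^\beta,\qquad u=1/\beta=\log n/\log b,$$
and $\gamma$ is Euler's constant. Dickman's function $\rho$ equals $1$ on
$[0,1]$ and satisfies
\begin{equation}
t\rho(t)=\int_0^1\rho(t-x)\,dx,\qquad t\geq1.
\label{eq:dickman}
\end{equation}
Buchstab's function $\omega$ vanishes below $1$, equals $1/v$ on $[1,2]$,
and is continued by $(v\omega(v))'=\omega(v-1)$.

Write $\dtv(b,n)$ for the total variation distance between $N_b$ and $M_b$.
Kubilius \cite{Kub} proved that it tends to zero as $u\to\infty$.
Tenenbaum \cite{Ten99} proved that, for every $\eps>0$ and $2\leq b\leq n$,
\begin{equation}
\dtv(b,n)\ll_\eps\rho(u)2^{(1+\eps)u}+n^{\eps-1}.
\label{eq:ten}
\end{equation}
Let $V=\{V_1>V_2>\cdots\}$ be the Poisson--Dirichlet process with parameter
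$1$, and let $X$ be the Poisson process with intensity $dx/x$. For fixed
$\beta$, the distance $\dtv(n^\beta,n)$ converges to the total variation
distance $H(\beta)$ between the restrictions of $V$ and $X$ to $(0,\beta]$
\cite{AS,Ten99,ABT99}, and
$$H(\beta)=\tfrac12\rho(u)
+\tfrac12\int_0^\infty|\omega(u-t)-e^{-\gamma}|\,\rho(t)\,dt.$$

\subsection{Insertions and deletions}

For multisets $\xi,\eta$ put
$d(\xi,\eta)=|\xi\setminus\eta|+|\eta\setminus\xi|$, and apply $d$ to
integers through their multisets of prime factors. Arratia \cite{Arr}
studied the Wasserstein distances
$$d_W(b,n):=\min E\,d(N_b,M_b),\qquad
H_W(\beta):=\min E\,d\big(V\cap(0,\beta],X\cap(0,\beta]\big),$$
where the minima are over all couplings. He showed that $d_W(n,n)\to2$ and
that $\limsup_n d_W(n^\beta,n)\leq2\beta$.

The limit for $0<\beta<1$ is posed as an open question in
\cite[Section~1.5]{Arr}, in two parts. The first is Conjecture~0 there,
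which states that the limit exists and equals $H_W(\beta)$. The second asks
for a formula for $H_W$. It was known that $H_W$ is monotone, that
$H_W(1)=2$, and that $H(\beta)\leq H_W(\beta)\leq2\beta$.

The closest later work we know of is that of Haddad and Koukoulopoulos
\cite{HK}. They settle a different conjecture from \cite{Arr}, on the
$\ell^1$ distance between $V$ and the normalized logarithms of the prime
factors of $N$. Closeness in that sense gives no upper bound for $d$, which
charges two points in full however near they are.

\subsection{Main results}

The first theorem establishes Arratia's Conjecture~0.

\begin{thm}
\label{thm:1}
As $n\to\infty$, $d_W(n^\beta,n)\to H_W(\beta)$ uniformly in
$\beta\in[0,1]$.
\end{thm}

To study the limit we use a functional analogous to those of Barbour, Johnson, Kontoyiannis and
Madiman \cite{BJKM}. They build score functions from size-biasing and from
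the Katti--Panjer recursion, and show through Stein's equation that the size
of a score dominates the distance to a compound Poisson law. In our
setting, (\ref{eq:dickman}) is the Katti--Panjer recursion for the
L\'evy measure $dx/x$ on $(0,1]$. Their functionals are quadratic. Ours is a
first moment, because the law of $V\cap(0,\beta]$ has a singular part.

\begin{defn}
For $u\geq1$, the {\em score} $r_u$ and the {\em Katti--Panjer functional}
$J(u)$ are
\begin{align*}
r_u(t)&:=\frac{\omega(u-t)}{u}-\int_u^\infty\frac{\omega(s-t)}{s^2}\,ds
-\frac{\IND\{t>u\}}{t^2},\\
J(u)&:=2\rho(u)+2\int_0^{u-1}t\,r_u(t)^+\rho(t)\,dt.
\end{align*}
\end{defn}

\begin{thm}
\label{thm:2}
For $0<\beta\leq1$,
$$\max\{H(\beta),2\rho(u)\}\leq H_W(\beta)\leq J(u).$$
\end{thm}

Each of the two lower bounds is sharp at one end of the range.

\begin{thm}
\label{thm:3}
There is a constant $\beta_0\in[e^{-\gamma},3/4]$ such that
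$$H_W(\beta)=2(1+\log\beta)\qquad\mbox{for }\beta_0\leq\beta\leq1,$$
and $H_W(\beta)>2(1+\log\beta)$ for $0<\beta<\beta_0$.
\end{thm}

\begin{thm}
\label{thm:4}
As $\beta\to0$,
$$H_W(\beta)\sim J(u)\sim H(\beta)=\rho(u)\,2^{u+o(u)}.$$
\end{thm}

Thus, for small $\beta$, an optimal coupling almost always repairs a
disagreement with a single insertion or deletion. The second part of
Arratia's question is answered only in part: for fixed $\beta<3/4$ we have
bounds, but no closed formula.

Section~\ref{sec:prelim} describes the limit processes.
Section~\ref{sec:score} contains the identity behind the score and the proof
of Theorem~\ref{thm:2}. Theorems~\ref{thm:3} and~\ref{thm:4} are proved in
Section~\ref{sec:value}, and Theorem~\ref{thm:1} in Section~\ref{sec:arith}.
Section~\ref{sec:comp} compares the results with earlier bounds and extends
(\ref{eq:ten}) to $d_W$.

\section{Size-biasing, the limit processes and duality}
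\label{sec:prelim}

We rescale so that the cutoff is $1$. Let $\CC$ be the space of locally
finite multisets in $(0,1]$, with the vague topology. This space is Polish,
$d$ is lower semicontinuous on it, and inclusion is a closed partial order.
Write $T(\xi)$ for the sum of the points of $\xi$, and $\xi\pm x$ for $\xi$
with the point $x$ added or removed.

Let $\Pi$ be the law of $X\cap(0,1]$. For $s>0$, let $\mu_s$ be the law of
$sV\cap(0,1]$. Let $\sigma_s$ be the part of $\mu_s$ that comes from the
event $sV_1\leq1$. It has mass $\rho(s)$ and is carried by $\{T=s\}$. By
scale invariance, $H_W(\beta)$ and $H(\beta)$ are the Wasserstein and total
variation distances between $\mu_u$ and $\Pi$.

We use two classical size-biasing identities, valid for measurable $G\geq0$:
\begin{align}
\int\sum_{x\in\xi}G(\xi-x,x)\,\Pi(d\xi)
&=\int\!\!\int_0^1G(\eta,x)\,\frac{dx}{x}\,\Pi(d\eta),
\label{eq:mecke}\\
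E\sum_{x\in sV}G(sV-x,x)
&=\int_0^sE\,G\big((s-x)V,x\big)\,\frac{dx}{x}.
\label{eq:stick}
\end{align}
The first is Mecke's formula. The second is the stick-breaking property of
$V$. It is also known that $T$ has density $e^{-\gamma}\rho$ under $\Pi$,
and that, given $T=t\leq1$, the configuration is distributed as $tV$
\cite{ABT99}. The next lemma is essentially from the same paper.

\begin{lem}
\label{lem:dens}
We have $\int_0^\infty\sigma_s\,ds=e^\gamma\Pi$ and
$\mu_s=\sigma_s+e^\gamma\omega(s-T)\Pi$.
\end{lem}
\begin{proof}
Let $a\geq1$. By scaling, the law of $X\cap(0,a]$, restricted to
configurations with sum at most $a$, is
$e^{-\gamma}a^{-1}\int_0^a{\mathcal L}(sV)\,ds$. Now restrict further to
configurations with no point in $(1,a]$. This event has probability $1/a$
and is independent of $X\cap(0,1]$. Hence
$\IND\{T\leq a\}\Pi=e^{-\gamma}\int_0^a\sigma_s\,ds$, which gives the first
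claim.

By (\ref{eq:stick}), the event that $sV$ has exactly $k\geq1$ points above
$1$ contributes
$$\frac1{k!}\int_{(1,\infty)^k}\sigma_{s-x_1-\cdots-x_k}
\prod_i\frac{dx_i}{x_i}$$
to $\mu_s$, where $\sigma_t=0$ for $t\leq0$. Buchstab's function has the
standard expansion
\begin{equation}
\omega(v)\,dv=\sum_{k\geq1}\frac1{k!}
\Big(\IND\{x>1\}\frac{dx}{x}\Big)^{*k}.
\label{eq:buch}
\end{equation}
So the contributions add up to
$\int\omega(s-t)\sigma_t\,dt=e^\gamma\omega(s-T)\Pi$.
\end{proof}

The following properties can be found in
\cite[Chapters~III.5 and~III.6]{TenBook}. On $[1,\infty)$ we have
$\frac12\leq\omega\leq1$ and $|\omega'|\leq\rho$. As $t\to\infty$,
$\omega(t)\to e^{-\gamma}$ and
\begin{equation}
\log\rho(t)=-t\big(\log t+\log\log t-1+o(1)\big).
\label{eq:debruijn}
\end{equation}
In particular, $\mu_s\to\Pi$ in total variation as $s\to\infty$.

Kantorovich duality for lower semicontinuous costs
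\cite[Theorem~5.10]{Vil} says that the minimum defining $H_W(\beta)$ is
attained, and that it equals the supremum of $\mu_u(f_1)-\Pi(f_2)$ over
bounded continuous $f_1,f_2$ with $f_1(\xi)-f_2(\eta)\leq d(\xi,\eta)$.
The function $f(\xi)=\inf_\eta\{f_2(\eta)+d(\xi,\eta)\}$ lies between $f_1$
and $f_2$. It is universally measurable and $1$-Lipschitz for $d$. Therefore
\begin{equation}
H_W(\beta)=\sup_f\,\{\mu_u(f)-\Pi(f)\},
\label{eq:dual}
\end{equation}
the supremum being over bounded, universally measurable, $1$-Lipschitz $f$.

For $u=1$, the next lemma is the reasoning behind Arratia's lower bound $2$.

\begin{lem}
\label{lem:bal}
Let $u\geq1$, and let $(\xi,\eta)$ be any coupling of $\mu_u$ and $\Pi$.
Then $E\,d(\xi,\eta)=2E|\xi\setminus\eta|$. If this is finite, then almost
surely $\xi\setminus\eta$ is nonempty on the event $T(\xi)=u$.
\end{lem}
\begin{proof}
By (\ref{eq:stick}), both processes have intensity $dx/x$ on $(0,1]$. So
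$\xi\setminus\eta$ and $\eta\setminus\xi$ have the same expected number of
points above any $\eps>0$. Letting $\eps\to0$ gives the first claim.

If $\xi\subset\eta$, $T(\xi)=u$ and $d(\xi,\eta)<\infty$, then deleting some
$k\geq0$ points of $\eta$ leaves a sum of exactly $u$. Since $\Pi\{T=u\}=0$,
applying (\ref{eq:mecke}) $k$ times shows that this has probability zero.
\end{proof}

\section{The functional dominates the Wasserstein distance}
\label{sec:score}

For a bounded function $f$ on $\CC$, the effect of deleting a size-biased
point is recorded by
$$Df(\xi):=\sum_{x\in\xi}x\,\big[f(\xi)-f(\xi-x)\big].$$

\begin{prop}
\label{prop:id}
For $u\geq1$ and bounded, universally measurable $f$, we have
$\mu_u(f)-\Pi(f)=\theta_u(Df)$, where
\begin{equation}
\theta_u:=\frac{\mu_u}{u}-\int_u^\infty\frac{\mu_s}{s^2}\,ds
=\frac{\sigma_u}{u}+e^\gamma r_u(T)\Pi.
\label{eq:theta}
\end{equation}
Moreover, $\int T\,d|\theta_u|=J(u)$.
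\end{prop}
\begin{proof}
Let $F(s)=\mu_s(f)$. The points of $sV$ sum to $s$, and deleting a point
above $1$ does not change $sV\cap(0,1]$. Hence (\ref{eq:stick}) gives
$$\mu_s(Df)=sF(s)-\int_0^sF(t)\,dt.$$
In terms of $\bar F(s)=s^{-1}\int_0^sF$, this says that
$F(s)-\bar F(s)=\mu_s(Df)/s$, and that $\bar F'(s)=\mu_s(Df)/s^2$ almost
everywhere. Since $\bar F(s)\to\Pi(f)$, integrating from $u$ to infinity
proves the identity. The second expression in (\ref{eq:theta}) follows from
Lemma~\ref{lem:dens}.

The two terms in that expression are mutually singular, and $r_u(t)\leq0$
for $t>u-1$. So the positive part of $\theta_u$ satisfies
$\theta_u^+(T)=J(u)/2$. Finally, $\mu_s(T)=1$ for all $s\geq1$, so
$\theta_u(T)=0$ and $\theta_u^-(T)=\theta_u^+(T)$.
\end{proof}

Let $\nu_u$ be the law obtained from $\mu_u$ by deleting one size-biased
point on the event $T=u$. Then $\nu_u(f)=\mu_u(f)-\sigma_u(Df)/u$. Writing
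$\Delta_xf(\eta)=f(\eta+x)-f(\eta)$, the proposition and (\ref{eq:mecke})
give
\begin{equation}
\nu_u(f)-\Pi(f)=e^\gamma\int\!\!\int_0^1
r_u\big(T(\eta)+x\big)\,\Delta_xf(\eta)\,dx\,\Pi(d\eta).
\label{eq:flow}
\end{equation}
Equivalently, the density of $\nu_u-\Pi$ with respect to $\Pi$ is
$$e^\gamma\Big[Tr_u(T)-\int_0^1r_u(T+x)\,dx\Big].$$
The operator in brackets is the adjoint of the recursion
(\ref{eq:dickman}). So the score solves the continuous form of the compound
Poisson Stein equation of \cite{BCL}, with the discrepancy between the two
laws as its right-hand side.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $f$ is $1$-Lipschitz then $|Df|\leq T$. The upper bound therefore follows
from (\ref{eq:dual}) and Proposition~\ref{prop:id}. The bound
$H_W\geq2\rho(u)$ follows from Lemma~\ref{lem:bal}, and $H_W\geq H$ holds
because distinct configurations are at distance at least $1$.
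\end{proof}

\section{Evaluation of the limit}
\label{sec:value}

\subsection{The exact formula}

The score takes both signs, so (\ref{eq:flow}) does not immediately compare
$\nu_u$ with $\Pi$. At $u=4/3$, its positive part can be absorbed by its
negative part.

\begin{prop}
\label{prop:dom}
There is a coupling $(\xi',\eta)$ of $\nu_{4/3}$ and $\Pi$ with
$\xi'\subset\eta$.
\end{prop}
\begin{proof}
By Strassen's theorem for closed partial orders on Polish spaces
\cite{KKO}, it suffices to show that (\ref{eq:flow}) is nonpositive for
every bounded, measurable, increasing $f$. Let $u=4/3$ and $r=r_u$.

We first bound $r$. On $[1,\infty)$ we have $\omega\geq\omega_0$, where
$\omega_0(v)=\max\{1/v,1/2\}$, with equality on $[1,2]$. Put
$$A(t):=\int_1^\infty\frac{\omega_0(v)}{(v+t)^2}\,dv
=\frac1{t^2}\log\frac{2+2t}{2+t}-\frac{1-t}{2t(1+t)}.$$
This function is positive, decreasing and convex. From the definition of
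$r$,
\begin{equation}
r(t)\leq-A(t),\qquad t>1/3.
\label{eq:neg}
\end{equation}
For $t\leq1/3$ we have
$r(t)\leq\int_u^\infty[\omega_0(u-t)-\omega_0(s-t)]s^{-2}ds$. The integrand
increases with $t$ because $\omega_0$ is convex. Hence
\begin{equation}
r(t)\leq\tfrac34-A(\tfrac13)=\tfrac32-9\log\tfrac87<0.3,\qquad t\leq1/3.
\label{eq:pos}
\end{equation}
Let $k(y)=A(y+\frac13)/y$ on $(\frac13,1)$. By Jensen's inequality,
\begin{equation}
\int_{1/3}^1k(y)\,dy\geq(\log3)\,A\Big(\frac13+\frac{2}{3\log3}\Big)
\geq(\log3)A(1)=\log3\,\log\tfrac43>0.3.
\label{eq:cap}
\end{equation}

Since $f$ is increasing, all its differences are nonnegative, and
$$\Delta_xf(\eta)\leq f(\eta+x+y)-f(\eta)=\Delta_yf(\eta)+\Delta_xf(\eta+y).$$
Let $S=\{(\eta,x):T(\eta)+x\leq1/3\}$. By (\ref{eq:pos}) and (\ref{eq:cap}),
the part of the double integral in (\ref{eq:flow}) over $S$ is at most
$I_1+I_2$, where
\begin{align*}
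I_1&=\int_S\int_{1/3}^1k(y)\,\Delta_yf(\eta)\,dy\,dx\,\Pi(d\eta),\\
I_2&=\int_S\int_{1/3}^1k(y)\,\Delta_xf(\eta+y)\,dy\,dx\,\Pi(d\eta).
\end{align*}
In $I_1$ the variable $x$ ranges over an interval of length at most $1/3$,
and $k(y)/3\leq A(y+\frac13)\leq A(T(\eta)+y)$. Thus
$$I_1\leq\int\!\!\int_{1/3}^1A(T(\eta)+y)\,\Delta_yf(\eta)\,dy\,\Pi(d\eta).$$
In $I_2$ put $\zeta=\eta+y$. By (\ref{eq:mecke}), the integral over $y$
becomes a sum of $A(y+\frac13)$ over those points $y>1/3$ of $\zeta$ with
$T(\zeta)-y+x\leq1/3$. There is at most one such point. When there is one,
$1/3<T(\zeta)+x\leq y+1/3$. Thus
$$I_2\leq\int\!\!\int_0^{1/3}\IND\{T(\zeta)+x>\tfrac13\}\,
A(T(\zeta)+x)\,\Delta_xf(\zeta)\,dx\,\Pi(d\zeta).$$
These two bounds are integrals over disjoint subsets of the complement of
$S$. By (\ref{eq:neg}), the part of the double integral in (\ref{eq:flow})
over that complement is at most $-I_1-I_2$. So (\ref{eq:flow}) is
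nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Proposition~\ref{prop:dom} gives a coupling of $\mu_{4/3}$ and $\Pi$ with
$E|\xi\setminus\eta|\leq\rho(4/3)$. Recall that $\rho(u)=1-\log u$ on
$[1,2]$. By Lemma~\ref{lem:bal}, $H_W(3/4)\leq2(1+\log\frac34)$.

Both $V$ and $X$ have on average $\log(\beta'/\beta)$ points in
$(\beta,\beta']$. Restricting and extending couplings therefore gives
\begin{equation}
H_W(\beta)\leq H_W(\beta')\leq H_W(\beta)+2\log(\beta'/\beta),
\qquad0<\beta<\beta'\leq1.
\label{eq:lip}
\end{equation}
So $H_W(\beta)-2\log\beta$ is continuous and nonincreasing. It is at most
$2$ at $\beta=3/4$, and at least $2$ at $\beta=1$ by Theorem~\ref{thm:2}.
It remains to show that it exceeds $2$ when $e^\gamma<u\leq2$.

Put $t_0=u-e^\gamma$, and let $(\xi,\eta)$ be an optimal coupling. Almost
surely,
$$|\xi\setminus\eta|\geq\IND\{T(\xi)=u\}+\IND\{T(\eta)\leq t_0<T(\xi)\}.$$
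Indeed, either event makes $\xi\setminus\eta$ nonempty, the first by
Lemma~\ref{lem:bal}. If both occur then $T(\xi)-T(\eta)>1$, which requires
two points. By Lemma~\ref{lem:dens}, the second event has probability at
least
$$\Pi\{T\leq t_0\}-\mu_u\{T\leq t_0\}
=\int_0^{t_0}\Big(e^{-\gamma}-\frac1{u-t}\Big)dt.$$
Consequently,
\begin{equation}
H_W(\beta)\geq2(1+\log\beta)
+2\big[e^{-\gamma}u-1-\log(e^{-\gamma}u)\big],\qquad e^\gamma<u\leq2,
\label{eq:low}
\end{equation}
and the term in brackets is positive.
\end{proof}

\subsection{Small values of $\beta$}

The discrepancy between $\mu_s$ and $\Pi$ is concentrated where $T$ is close
to $s/2$. The size of $H$ in the next lemma is known from \cite{Ten99}. We
derive it along with the bound on the first moment.

\begin{lem}
\label{lem:conc}
As $s\to\infty$, $H(1/s)=\rho(s)2^{s+o(s)}$ and
$$m(s):=\int T\,d|\mu_s-\Pi|\leq(1+o(1))\,sH(1/s).$$
\end{lem}
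\begin{proof}
Let $W=\omega-e^{-\gamma}$. The measure $|\mu_s-\Pi|$ has mass $2H(1/s)$.
Under it, $T$ has density $|W(s-t)|\rho(t)$ together with an atom $\rho(s)$
at $s$. From (\ref{eq:dickman}) we have $\rho(t)\leq\rho(t-1)/t$. With
$|\omega'|\leq\rho$, this gives $|W(v)|\ll\rho(v)$ for $v\geq0$.

Put $\lambda=\log(\frac12s\log s)$ and $\phi(\tau)=\tau(1-\log2\tau)$. The
function $\phi$ has its unique maximum, $1/2$, at $\tau=1/2$. By
(\ref{eq:debruijn}),
\begin{equation}
e^{\lambda t}\rho(t)=\exp\{s\phi(t/s)+o(s)\}
\qquad\mbox{uniformly for }0\leq t\leq2s,
\label{eq:tilt}
\end{equation}
and $e^{\lambda t}\rho(t)\leq e^{-t/4}$ for $t\geq2s$ when $s$ is large. In
particular, $\rho(s)2^s=e^{(1-\lambda)s+o(s)}$.

For $0\leq t\leq s$ it follows that
$$|W(s-t)|\rho(t)\leq\exp\{-\lambda s+s\phi(t/s)+s\phi(1-t/s)+o(s)\}.$$
The region $T\geq s$ contributes $O(s\rho(s))$ to $m(s)$. Hence
$H(1/s)\leq e^{(1-\lambda)s+o(s)}$. Also, for each $\eps>0$ there is a $c>0$
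such that the region $T>(\frac12+\eps)s$ contributes at most
$e^{(1-\lambda-c)s}$ to $m(s)$ for large $s$. Both claims will therefore
follow from
\begin{equation}
H(1/s)\geq e^{(1-\lambda)s+o(s)}.
\label{eq:Hlow}
\end{equation}

Taking Laplace transforms in (\ref{eq:buch}) gives
$$\int_0^\infty e^{-zv}W(v)\,dv
=\frac{e^{-\gamma}}{z}\Big[\exp\Big\{\int_0^1\frac{1-e^{-zx}}{x}\,dx\Big\}
-1\Big]-1,$$
first for $\Re z>0$ and then for all $z$, since both sides are entire. At
$z=-\lambda+i\pi$, the real part of the exponent is
$$\int_0^1\frac{1-e^{\lambda x}\cos\pi x}{x}\,dx
\sim\frac{e^\lambda}{\lambda}\sim\frac s2.$$
Thus $\int_0^\infty e^{\lambda v}|W(v)|\,dv\geq e^{s/2+o(s)}$. By
(\ref{eq:tilt}) and the bound following it, the range $|v/s-1/2|>\eps$ is
negligible in this integral for each fixed $\eps$. So the same lower bound
holds for the integral over some interval on which $v=s/2+o(s)$. On that
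interval, $\rho(s-v)=e^{-\lambda(s-v)+s/2+o(s)}$. Integrating
$|W(v)|\rho(s-v)$ over it gives (\ref{eq:Hlow}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
The definition of $\theta_u$ is unchanged if every $\mu_s$ is replaced by
$\mu_s-\Pi$. By Proposition~\ref{prop:id} and Lemma~\ref{lem:conc},
$$J(u)\leq\frac{m(u)}{u}+\int_u^\infty\frac{m(s)}{s^2}\,ds
\leq(1+o(1))\Big[H(1/u)+\int_u^\infty H(1/s)\,\frac{ds}{s}\Big].$$
Since $H$ is monotone, the range $u\leq s\leq(1+\eps)u$ contributes at most
$\eps H(1/u)$ to the last integral. The rest is $o(H(1/u))$, because
$\log H(1/s)\sim-s\log s$. So $J(u)\leq(1+o(1))H(\beta)$, and
Theorem~\ref{thm:2} completes the proof.
\end{proof}

\section{From the limit processes to the integers}
\label{sec:arith}

Fix $u\geq1$, let $b=n^{1/u}$ and $\ell=\log b$, and let $n\to\infty$. Call
an integer {\em smooth} if it has no prime factor above $b$. For smooth $m$,
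let $[m]\in\CC$ consist of the points $\log p/\ell$, one for each prime
factor $p$ counted with multiplicity. The map $m\mapsto[m]$ preserves $d$.
On configurations with finite sum we also use the separable metric
$\|\xi-\eta\|$, the $\ell^1$ distance between decreasing rearrangements
padded with zeros. It is at most the $\ell^1$ cost of any other matching.

The plan is to round an optimal coupling to primes. On the event $T=u$ the
sum is fixed, and rounding does not respect the constraint $N\leq n$.
Arratia \cite{Arr} and Haddad and Koukoulopoulos \cite{HK} deal with this by
discarding a size-biased point and resampling one prime. Here that could
cost two extra moves. We discard a point that the optimal coupling already
leaves unmatched.

\subsection{Rounding}

The following is a variant of the construction in \cite{Arr}. Starting from
$1$ and moving down, assign consecutive intervals $I_p$ to the primes
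$p\leq b$ in decreasing order, so that $\int_{I_p}dx/x=1/p$. Let
$K=\prod_{p\leq b}\prod_{k\geq2}p^{kA_{p,k}}$, where the $A_{p,k}$ are
Poisson with means $1/(kp^k)$, independent of each other and of everything
else. Define
$$R(\eta):=K\prod_{p\leq b}p^{|\eta\cap I_p|}.$$

\begin{lem}
\label{lem:round}
Always $d(R(\xi),R(\eta))\leq d(\xi,\eta)$. If $\eta\sim\Pi$, then $R(\eta)$
has the law of $M_b$, and $E\|[R(\eta)]-\eta\|\ll(\log\ell)/\ell$.
\end{lem}
\begin{proof}
The first claim is clear. The second holds because $Z_p$ is compound
Poisson, with jumps of size $k$ at rate $1/(kp^k)$.

By Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+c+O(1/\log x)$, every
$x\in I_p$ satisfies $x=(\log p+O(1))/\ell$. The intervals $I_p$ contain
$O(\log\ell)$ points on average. The points below all of them have expected
sum $O(1/\ell)$, and $E\log K=O(1)$. This proves the last claim.
\end{proof}

\subsection{Deleting one point}

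Let $h(\xi,x)$ be Lipschitz with respect to $\|\xi-\xi'\|+|x-x'|$, and
bounded between two positive constants. The {\em rule $h$} selects each
point $x$ of a nonempty configuration $\xi$ with probability
$x\tilde h(\xi,x)$, where
$$\tilde h(\xi,x):=h(\xi,x)\Big/\sum_{y\in\xi}y\,h(\xi,y).$$
The function $\tilde h$ is bounded and Lipschitz on $\{1/2\leq T\leq u\}$.

For $\xi\sim\mu_u$, form $\xi'$ by deleting the selected point if
$T(\xi)=u$, and put $\xi'=\xi$ otherwise. Likewise, if $N=N_b>1$, form $N'$
by removing the prime that the rule selects from $[N]$. Otherwise put
$N'=N_b$.

\begin{prop}
\label{prop:local}
For fixed $u$ and $h$, the integers $N'$ and $R(\xi')$ can be coupled so
that $E\,d(N',R(\xi'))\to0$.
\end{prop}
\begin{proof}
Write $v(\eta)=u-T(\eta)$. By (\ref{eq:stick}) and Lemma~\ref{lem:dens},
$\xi'$ has the density
$$w(\eta)=\begin{cases}
e^\gamma\omega(v),&v>1,\\
e^\gamma\tilde h(\eta+v,v),&0<v\leq1,\\
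0,&v\leq0,
\end{cases}\qquad v=v(\eta),$$
with respect to $\Pi$. The function $w$ is bounded, and it is Lipschitz for
$\|\cdot\|$ on each of the three regions.

For smooth $m$, let $w_n(m)=\Pr\{N'=m\}/\Pr\{M_b=m\}$ and $v=v([m])$, so
that $n/m=b^v$. Put $\kappa=\ell^{-1/3}$. We claim that, uniformly in $m$,
\begin{equation}
w_n(m)\geq w([m])-O(\kappa)\qquad
\mbox{if }|v|\geq\kappa\mbox{ and }|v-1|\geq\kappa.
\label{eq:local}
\end{equation}
This is trivial for $v<0$. In the other cases we use Mertens' formula,
$$\Pr\{M_b=m\}=\frac1m\prod_{p\leq b}\Big(1-\frac1p\Big)
=\frac{e^{-\gamma}}{m\ell}\big(1+O(1/\ell)\big).$$

Suppose $v\geq1+\kappa$. Let $\Phi(x,b)$ count the integers up to $x$ with
no prime factor $p\leq b$. For $v\geq1$ and $b\geq2$,
$$\Phi(b^v,b)=\frac{b^v\omega(v)-b}{\ell}+O\Big(\frac{b^v}{\ell^2}\Big);$$
see \cite[Chapter~III.6]{TenBook}. Therefore
$$\Pr\{N'=m\}\geq\frac{\Phi(b^v,b)-1}{n}=\frac{\omega(v)+O(\kappa)}{m\ell},$$
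which gives (\ref{eq:local}).

Suppose $\kappa\leq v\leq1-\kappa$. We count only the outcomes in which
$N=mp$ with $b^v/\ell<p\leq b^v$, and $p$ is removed. For these primes
$\log p/\ell=v+O(\kappa)$. By the prime number theorem, the sum of $\log p$
over them is $b^v(1+O(\kappa))$. Therefore
$$\Pr\{N'=m\}\geq\frac1n\sum_p\frac{\log p}{\ell}\,
\tilde h\Big([mp],\frac{\log p}{\ell}\Big)
=\frac{\tilde h([m]+v,v)+O(\kappa)}{m\ell}.$$
This completes the proof of (\ref{eq:local}).

Now let $\eta\sim\Pi$. Recall that $T(\eta)$ has a bounded density. By
Lemma~\ref{lem:round}, outside an event of probability $O(\kappa)$ we have
$\|[R(\eta)]-\eta\|\leq\kappa$, and $v(\eta)$ is at least $2\kappa$ away
from $0$ and $1$. In that case (\ref{eq:local}) gives
$w(\eta)\leq w_n(R(\eta))+O(\kappa)$. So, for every set $B$ of integers,
$$\Pr\{R(\xi')\in B\}=E\big[w(\eta)\IND\{R(\eta)\in B\}\big]
\leq\Pr\{N'\in B\}+O(\kappa).$$
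Hence $N'$ and $R(\xi')$ can be coupled so as to differ with probability
$O(\kappa)$.

Let $\Omega$ count prime factors with multiplicity. The function $\Omega^2$
is a nonnegative combination of divisibility indicators, and
$\Pr\{k\mid N\}\leq1/k$. So
$E\,\Omega(N')^2\leq E\,\Omega(M_b)^2\ll\log^2\ell$. Since $w$ is bounded,
also $E\,\Omega(R(\xi'))^2\ll\log^2\ell$. By the Cauchy--Schwarz inequality,
$E\,d(N',R(\xi'))\ll\sqrt\kappa\,\log\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The case $\beta=0$ is trivial, so fix $\beta\in(0,1]$.

For the lower bound, note that $[M_b]$ converges in law to $\Pi$ by
Lemma~\ref{lem:round}. Billingsley's theorem \cite{Bil} says that the
ordered values of $\log p/\log n$, over the prime factors $p$ of $N$,
converge in law to $V$. Thus $[N_b]$ converges in law to $\mu_u$. Optimal
couplings of $[N_b]$ and $[M_b]$ form a tight sequence, and every limit
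point couples $\mu_u$ and $\Pi$. Since $d$ is lower semicontinuous,
$\liminf d_W(b,n)\geq H_W(\beta)$.

For the upper bound, let $(\xi,\eta)$ be an optimal coupling of $\mu_u$ and
$\Pi$. Its cost is finite by Theorem~\ref{thm:2}. On the event $T(\xi)=u$,
let $x^*$ be the largest point of $\xi\setminus\eta$, which exists by
Lemma~\ref{lem:bal}. Write $\Pr\{x^*=x\,|\,\xi\}=x\,h^*(\xi,x)$.

The function $h^*$ is integrable for the finite measure
$\sigma_u(d\xi)\sum_{y\in\xi}y\,\delta_y(dx)$, and bounded Lipschitz
functions are dense in $L^1$ of this measure. So, given $\eps>0$, there is a
rule $h$ with
$$\int\sum_{x\in\xi}x\,|h(\xi,x)-h^*(\xi,x)|\,\sigma_u(d\xi)\leq\eps.$$
Replacing $h$ by $\tilde h$ at most doubles this error, because
$$\sum_xx|\tilde h-h|=\Big|1-\sum_xxh\Big|\leq\sum_xx|h-h^*|.$$
We can therefore apply the rule $h$ to $\xi$ in such a way that a point
other than $x^*$ is deleted with probability at most $\eps$.

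Deleting $x^*$ lowers the distance to $\eta$ by one. Deleting any other
point raises it by at most one. Hence
$$E\,d(\xi',\eta)\leq H_W(\beta)-\rho(u)+2\eps.$$
Also $E\,d(N_b,N')\leq\Pr\{N=N_b\}\to\rho(u)$, by Dickman's theorem. Apply
the triangle inequality along the chain $N_b$, $N'$, $R(\xi')$, $R(\eta)$.
By Proposition~\ref{prop:local} and Lemma~\ref{lem:round},
$$\limsup_{n\to\infty}d_W(b,n)
\leq\rho(u)+0+\big(H_W(\beta)-\rho(u)+2\eps\big).$$
Letting $\eps\to0$ proves pointwise convergence.

Each function $\beta\mapsto d_W(n^\beta,n)$ is nondecreasing. The limit is
continuous on $[0,1]$, by (\ref{eq:lip}) and Theorem~\ref{thm:4}. The
convergence is therefore uniform.
\end{proof}

\section{Comparison with existing bounds}
\label{sec:comp}

\subsection{Fixed $\beta$}

The earlier bounds were $H(\beta)\leq H_W(\beta)\leq2\beta$. By
Theorem~\ref{thm:3}, the upper bound $2\beta$ is the tangent to $H_W$ at
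$\beta=1$, and it is not attained on $[3/4,1)$. By Theorem~\ref{thm:4}, it
has the wrong order as $\beta\to0$, where
$H_W(\beta)=\beta^{(1+o(1))/\beta}$.

As an example from the intermediate range, take $\beta=1/2$. The earlier
bounds give $0.445\leq H_W(1/2)\leq1$. Since $\omega\geq1/2$ on
$[1,\infty)$, we have $r_2(t)\leq t/(4(2-t))$ on $[0,1]$, and so
$$J(2)\leq2(1-\log2)+\frac12\int_0^1\frac{t^2}{2-t}\,dt=\frac34.$$
Together with (\ref{eq:low}), this gives
$$0.627\leq\lim_{n\to\infty}d_W(\sqrt n,n)\leq0.75.$$

\subsection{Finite $n$}

The explicit bound for $d_W(b,n)$ in \cite[Section~1.5]{Arr} comes from
inclusion--exclusion. It tends to zero only when $u$ is at least of order
$\log\log n/\log\log\log n$. In fact the full strength of (\ref{eq:ten})
carries over to $d_W$.

\begin{prop}
For every $\eps>0$ and $2\leq b\leq n$,
$$d_W(b,n)\ll_\eps\rho(u)2^{(1+\eps)u}+n^{\eps-1}.$$
\end{prop}
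\begin{proof}
Let $f$ be $1$-Lipschitz for $d$. Put $g(m)=f(m)-f(m_{\sqrt b})$, where
$m_{\sqrt b}$ is the part of $m$ made of primes up to $\sqrt b$. For smooth
$m$ we have $|g(m)|\leq Y(m)$, where $Y$ counts the prime factors in
$(\sqrt b,b]$ with multiplicity.

Let $a=\lfloor2u\rfloor+1$. Then $Y(N_b)<a$, so
$\Pr\{Y(M_b)\geq a\}\leq\dtv(b,n)$. Reveal the factors of $M_b$ in
$(\sqrt b,b]$ one at a time. The lack of memory of the $Z_p$ gives
$$E[Y(M_b)\,|\,Y(M_b)\geq a]\leq a+E\,Y(M_b)=a+O(1).$$
Splitting according to whether $Y<a$, we obtain
$|E\,g(N_b)-E\,g(M_b)|\ll u\,\dtv(b,n)$. By duality,
$$d_W(b,n)\leq d_W(\sqrt b,n)+O\big(u\,\dtv(b,n)\big).$$
Iterate this until the cutoff falls below $2$, and apply (\ref{eq:ten}) with
$\eps/2$ to each term. This gives
$$d_W(b,n)\ll_\eps\sum_{j\geq0}2^ju\,\rho(2^ju)\,2^{(1+\eps/2)2^ju}
+n^{\eps/2-1}\log n,$$
and (\ref{eq:debruijn}) yields the stated bound.
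\end{proof}

By Theorems~\ref{thm:1} and~\ref{thm:4}, the base $2$ in this proposition
cannot be lowered.

\end{document}
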